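\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{\bf A Sharp Pressure Threshold for Cosmic Acceleration in
Brans-Dicke Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when ordinary matter can keep accelerating in
a homogeneous Brans-Dicke universe with positive, arbitrarily large
coupling $\omega$. We consider all Bianchi models of types I--VIII,
without potential or viscosity. They contain a perfect fluid
$P=\gamma\rho$, $0\leq\gamma\leq1/3$, which may be tilted and may
rotate. We prove that the deceleration parameter of the fluid always
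obeys $\limsup q\geq\min\{0,(1-9\gamma)/2\}$, and we construct type
III solutions with $q\to(1-9\gamma)/2$ and an asymptotically
constant gravitational coupling. Thus persistent acceleration is
possible if and only if $\gamma>1/9$. This holds for every
$\omega>0$, including the solar system range $\omega\geq40,000$.
\end{abstract}
{\bf PACS numbers: 04.50.Kd, 98.80.-k}

\section{Introduction}

Supernova observations $^{1,2)}$ indicate that the cosmic expansion
is speeding up. In the Friedmann models of General Relativity (GR)
this calls for a source with negative pressure, and so modified
theories of gravity have been examined as an alternative. The
simplest is Brans-Dicke (BD) theory $^{3)}$, together with its
generalization to a coupling $\omega(\phi)$ depending on the scalar
field $^{4)}$. Its main difficulty is that solar system measurements
require $\omega\geq40,000$ $^{5)}$.

Bertolami and Martins $^{6)}$ obtained acceleration with the help of
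a quadratic potential. Banerjee and Pavon $^{7)}$ needed no
potential, but had to take $\omega$ negative. Sharif and Waheed
$^{8)}$ studied power law Friedmann and Bianchi I models and found
acceleration at large $\omega$ in some cases, which involve a
negative pressure or a potential. They asked whether other Bianchi
models could remove the conflict with the solar system bound.

A new feature of the other Bianchi models is tilt: the fluid need
not move orthogonally to the homogeneous slices $^{9)}$. Tsagas
$^{10)}$ showed in perturbation theory that relative motion can
change the sign of the deceleration parameter $q$. The work closest
to ours is that of Coley, Hervik and Lim $^{11)}$ in GR. They used
the decay rates near several extremely tilted attractors $^{12)}$ to
evaluate the effective equation of state seen by the fluid. In our
notation $P=\gamma\rho$, their result for types V and VIII is
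$q\to(1-9\gamma)/2$, and they noted that type VIII imitates
quintessence when $\gamma>1/9$. Coley and Hervik $^{13)}$ then
analyzed the type III attractor of GR on its centre manifold. The
idea of acceleration by tilt and the number $1/9$ come from these
papers. They treat particular attractors, however, and do not decide
whether some other solution accelerates faster or with a softer
fluid.

In this paper we prove that none does, in generalized BD theory as
well as in GR. We assume no diagonal form, no power law and no
convergence to an attractor. To our knowledge the bound is new even
in GR. We also show that it is attained for every positive coupling.
This answers the question of Ref.~8) for ordinary matter without
potential in types I--VIII. Section \textbf{2} sets up the field
equations. The bound is proved in section \textbf{3}, and the
solutions attaining it are constructed in section \textbf{4}. Section
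\textbf{5} deals with the variation of the gravitational constant,
and section \textbf{6} discusses the results and their limits.

\section{Brans-Dicke Field Equations}

With signature $(-,+,+,+)$ and $8\pi G_0=c=1$, the action is
\begin{equation*}
\int d^4x\sqrt{-g}\Big[\phi R-\frac{\omega(\phi)}{\phi}
\phi^{,\mu}\phi_{,\mu}+L_m\Big],\qquad\phi>0.
\end{equation*}
We assume that $\omega$ is smooth and that
\begin{equation}\label{A}
\omega>0,\qquad
\sup_{\phi>0}\frac{|\phi\,d\omega/d\phi|}{(2\omega+3)^2}<\infty.
\end{equation}
Every positive constant is allowed. The matter is a perfect fluid
with $\rho>0$, $P=\gamma\rho$ and $0\leq\gamma\leq1/3$. Its mean
scale factor $\ell$, Hubble parameter and deceleration parameter are
\begin{equation*}
\rho=\rho_0\ell^{-3(1+\gamma)},\qquad
H=\frac1\ell\frac{d\ell}{d\tau},\qquad
q=-1-\frac{1}{H^2}\frac{dH}{d\tau},
\end{equation*}
where $\tau$ is the proper time of the fluid in the physical metric
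$g$. Thus $3H$ is the expansion scalar of the fluid. Without tilt,
these are the quantities used in Ref.~8).

We calculate with the Einstein metric $\tilde g=\phi g$ $^{14)}$,
while $\ell$, $H$ and $q$ keep their physical meaning. Put
\begin{equation*}
\chi=\tfrac12\ln\phi,\qquad d\chi=\alpha\,d\sigma,\qquad
\alpha=(4\omega+6)^{-1/2},\qquad\tilde\rho=\rho/\phi^2.
\end{equation*}
By (\ref{A}), $0<\alpha<1/\sqrt6$ and $d\alpha/d\sigma$ is bounded.
The field equations become
\begin{equation*}
\tilde G_{\mu\nu}=\frac{T_{\mu\nu}}{\phi}+\sigma_{,\mu}\sigma_{,\nu}
-\frac12\tilde g_{\mu\nu}\sigma^{,\lambda}\sigma_{,\lambda},\qquad
\tilde\Box\sigma=\alpha(3\gamma-1)\tilde\rho.
\end{equation*}

In a Bianchi model $\tilde g=-dt^2+h(t)$, where $h$ is a left
invariant metric on a Lie group, and the matter fields share this
symmetry. A dot denotes $d/dt$. Let $n=\partial_t$, $k=\dot h/2$,
$\theta=\tr k$ and $\V=\sqrt{\det h}$. The $\tilde g$-unit velocity
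of the fluid is $u=\Gamma(n+v)$ with $\Gamma=(1-v^2)^{-1/2}$, and we
write $\e=v/|v|$. The constraint, Raychaudhuri and wave equations are
\begin{align}
\theta^2&=|k|^2-R^{(3)}+\dot\sigma^2
+2\tilde\rho[(1+\gamma)\Gamma^2-\gamma],\label{con}\\
-\dot\theta&=|k|^2+\dot\sigma^2
+\tilde\rho[(1+\gamma)\Gamma^2-\tfrac12(1-\gamma)],\label{ray}\\
\ddot\sigma+\theta\dot\sigma&=\alpha(1-3\gamma)\tilde\rho.\label{wave}
\end{align}

We recall some standard geometry $^{15)}$. An invariant orthonormal
frame obeys
$[e_i,e_j]=\epsilon_{ijk}N^{kl}e_l+a_ie_j-a_je_i$ with $N$
symmetric. Set $b=2|a|$. Then $\dv v=-2a\cdot v$,
$\e\cdot\curl\e=-N(\e,\e)$ and $|\curl\e|\leq|N\e|+|a|$. In class A
($a=0$), the eigenvalues of $N$ satisfy
\begin{equation}\label{RA}
-2R^{(3)}=N_1^2+(N_2-N_3)^2-2N_1(N_2+N_3).
\end{equation}
In class B ($a\neq0$), the plane orthogonal to $e_1=-a/|a|$ is an
abelian ideal. Let $M$ be the map $Y\mapsto[Y,e_1]$ on this plane and
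$D$ its symmetric part. Then
\begin{equation}\label{RB}
\tr M=b,\quad\dv v=bv_1,\quad\dot b=-k_{11}b,\quad
-R^{(3)}=b^2+|D|^2.
\end{equation}
The ratio $\det M/b^2$ depends only on the Lie algebra, and
$|M|^2=2|D|^2-b^2+2\det M$. In all of the types I--VIII we have
$-R^{(3)}\geq\frac32b^2$.

We introduce the dimensionless quantities
\begin{equation*}
S=\frac{|k|^2}{\theta^2},\qquad Q=-\frac{\dot\theta}{\theta^2},\qquad
\Psi=\frac{\dot\sigma}{\theta},\qquad
\varepsilon=\frac{\tilde\rho}{\theta^2}.
\end{equation*}
Equations (\ref{con}) and (\ref{ray}) give
\begin{equation}\label{basic}
\begin{gathered}
S+\Psi^2+\frac{3b^2}{2\theta^2}+2\varepsilon\Gamma^2\leq1,\qquad
S\geq\frac13,\\
Q\geq S+\Psi^2,\qquad1-Q\geq\frac{3b^2}{2\theta^2}+\varepsilon\Gamma^2.
\end{gathered}
\end{equation}
In particular $3|\dot\chi|<|\theta|$. The physical expansion of the
slices, $e^\chi(\theta-3\dot\chi)$, therefore has the sign of
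$\theta$. We call the model \emph{expanding} if $\theta>0$. A prime
denotes $d/ds$, where $ds=\theta\,dt$.

For the fluid we define
\begin{equation*}
X=\frac{3\dot\ell}{\ell},\qquad m=\ell^{-3\gamma}e^{-\chi},\qquad
\mu=-\frac{\dot m}{m}=\gamma X+\dot\chi,
\end{equation*}
and we regard $p=m\Gamma v$ as an invariant one-form. The conservation
laws state that $\ell^{-3}e^{-3\chi}u$ is divergence free and that
$i_u\,d(mu^\flat)=0$. With $(\ln W)\dot{}=\theta+\dv v$, they read
\begin{equation}\label{fluid}
\ell^{-3}e^{-3\chi}\Gamma W=\text{const},\qquad\dot p(Y)=p([v,Y])
\end{equation}
for every invariant vector $Y$. Hence $(\ln|p|)\dot{}=-k(\e,\e)$.
Using $\Gamma^2=1+|p|^2/m^2$, we obtain
\begin{gather}
(\ln\Gamma)\dot{}=v^2\mu-k(v,v)=X+3\dot\chi-\theta-\dv v,\label{Gam}\\
(1-\gamma v^2)X=\theta+\dv v-k(v,v)-(3-v^2)\dot\chi,\label{X}\\
(\ln\tilde\rho\Gamma^2)\dot{}=-\theta-\dv v-k(v,v)-\mu/\Gamma^2.
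\label{J}
\end{gather}
Since $d\tau=e^{-\chi}dt/\Gamma$, we also have
\begin{equation}\label{q}
H=\tfrac13e^\chi\Gamma X,\qquad(\ln H)\dot{}=-\tfrac13(1+q)X.
\end{equation}
The second equation in (\ref{fluid}) says $\dot p=-\mathcal L_vp$, so
$(p\wedge dp)\dot{}=-(\dv v)\,p\wedge dp$. Thus $W\,N(p,p)$ is
constant, which is the conservation of helicity:
\begin{equation}\label{hel}
\Gamma v^2N(\e,\e)=\text{const}\cdot\ell^{6\gamma-3}e^{-\chi}.
\end{equation}

An initially expanding solution exists for all later $t$, as in GR
$^{16)}$. Indeed, $1/3\leq Q\leq1$ keeps $\theta$ positive and
bounded. On a finite interval, $h$, $h^{-1}$, $\chi$, $\ln W$ and $p$
then remain bounded. So does $\ln\ell$, by (\ref{fluid}), because
$\ell^{-3}(1+|p|^2e^{2\chi}\ell^{6\gamma})^{1/2}$ decreases from
$\infty$ to $0$ as a function of $\ell$. Moreover, $Q\leq1$ gives
$s\to\infty$.

\section{Cosmic Acceleration and Bianchi Models of Types I--VIII}

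We say that the acceleration is \emph{persistent} if there is a
constant $q_0$ such that
\begin{equation}\label{hyp}
H>0,\qquad q\leq q_0<0\qquad\text{for all large }t.
\end{equation}

\begin{theorem}
Let $\omega$ satisfy (\ref{A}) and let $0\leq\gamma\leq1/3$. In every
expanding Bianchi model of type I--VIII with $H>0$ at late times,
\begin{equation*}
\limsup_{t\to\infty}q\geq\min\Big\{0,\frac{1-9\gamma}{2}\Big\}.
\end{equation*}
\end{theorem}

For the proof we assume (\ref{hyp}) and first show that the scalar
field becomes negligible. We then suppose in addition that
\begin{equation}\label{hyp2}
q_0<(1-9\gamma)/2
\end{equation}
and reach a contradiction, separately for unbounded and bounded
$\Gamma$. Below, $c$ and $C$ are positive constants which may change
from line to line.

\subsection{Decay of the Scalar Field}

Here only (\ref{hyp}) is used. By (\ref{q}),
\begin{equation}\label{mono}
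H\ell^{1+q_0}\quad\text{is non-decreasing}.
\end{equation}
Equations (\ref{Gam}) and (\ref{q}) with $q<0$ give
\begin{equation*}
\Big(\ln\frac X\theta\Big)'\geq1+Q-\frac{b+4|\dot\chi|}{\theta}
-\frac{4X}{3\theta}.
\end{equation*}
Write $\Psi^2=2z^2/3$ with $0\leq z\leq1$. By (\ref{basic}), we have
$Q\geq(1+2z^2)/3$, $b/\theta\leq\frac23\sqrt{1-z^2}$ and
$|\dot\chi|/\theta\leq z/3$. Therefore
\begin{equation*}
1+Q-\frac{b+4|\dot\chi|}{\theta}\geq
\frac23\big[(1-z)^2+1-\sqrt{1-z^2}\big]\geq\frac29,
\end{equation*}
and so $\liminf X/\theta\geq1/6$. Together with (\ref{X}), this
yields at late times
\begin{equation}\label{Xth}
c\theta\leq X\leq C\theta,\qquad cs\leq\ln\ell\leq Cs.
\end{equation}
Now (\ref{mono}) gives $e^\chi\Gamma\theta\geq c/\ell$, hence
$\varepsilon/\Gamma^2\leq Ce^{-2\chi}/\ell$. Multiplying this by
$\varepsilon\Gamma^2\leq1/3$, we get
\begin{equation}\label{eps}
\varepsilon\leq Ce^{-\chi}\ell^{-1/2}.
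\end{equation}

The wave equation takes the form
\begin{equation}\label{Psi}
\Psi'=-(1-Q)\Psi+\alpha(1-3\gamma)\varepsilon,
\end{equation}
with a non-negative source. If $\Psi\geq0$ at some time, this persists
and $\chi$ is bounded below. The source is then integrable in $s$ by
(\ref{eps}), and $\Psi$ converges. If $\Psi<0$ at all times, it is
non-decreasing and again converges. In either case a non-zero limit
would imply $\int(1-Q)ds<\infty$.

Suppose that the limit is non-zero. From $S\leq1-\Psi^2$ we get
$k(v,v)\leq(1-c)\theta v^2$ at late times. Equation (\ref{X}) gives
\begin{equation*}
\theta-k(v,v)-\frac{\mu}{\Gamma^2}=
\frac{(1-\gamma)[\theta-k(v,v)]
-(1-v^2)[(1-3\gamma)\dot\chi+\gamma\dv v]}{1-\gamma v^2}.
\end{equation*}
Since $|\dot\chi|\leq\theta/3$, the numerator is at least
$\frac23(1-v^2)\theta+(1-\gamma)cv^2\theta-b$. Hence (\ref{J}) leads
to
\begin{equation*}
(\ln\varepsilon\Gamma^2)'\geq c-2(1-Q)-Cb/\theta\geq c/2-C(1-Q),
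\end{equation*}
where we used $b^2/\theta^2\leq1-Q$. Thus
$\varepsilon\Gamma^2\to\infty$, contrary to (\ref{basic}).

It follows that $\Psi\to0$ and $\chi=o(s)$. Using (\ref{eps}),
(\ref{wave}) and
$\ddot\chi=\alpha\ddot\sigma+(d\alpha/d\sigma)\dot\sigma^2$, we
conclude that
\begin{equation}\label{small}
\Psi\to0,\quad\varepsilon\to0,\quad\dot\chi=o(\theta),\quad
\ddot\chi=o(\theta^2),\quad e^\chi=\ell^{o(1)}.
\end{equation}
We write $f_1\preceq f_2$ for $f_1\leq f_2\,\ell^{o(1)}$. Then
(\ref{mono}) becomes
\begin{equation}\label{low}
(\Gamma\theta)^{-1}\preceq\ell^{1+q_0}.
\end{equation}

\subsection{Models with Unbounded Lorentz Factor}

Take a sequence of times along which $\Gamma\to\infty$. All limits in
this subsection refer to that sequence. Let
$\Xi=X+3\dot\chi$, so that $\nabla\cdot u=\Gamma\Xi$. The unit vector
\begin{equation*}
\w=\Gamma(|v|n+\e)=|v|u+\e/\Gamma
\end{equation*}
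is orthogonal to $u$. Euler's equation gives
$\nabla_uu=\mu(\Gamma u-n)=\mu\Gamma|v|\w$, whence
\begin{equation*}
\Gamma^{-2}\nabla\cdot(\nabla_uu)=v^2\dot\mu+\mu(\ln\Gamma)\dot{}
+\mu\Xi-\theta\mu/\Gamma^2.
\end{equation*}
Let $\B$ be the projection of $\nabla u$ orthogonal to $u$. Since
$\tilde R_{\mu\nu}u^\mu u^\nu\geq0$, the Raychaudhuri equation for $u$
implies
\begin{equation}\label{rayu}
\dot\Xi-v^2\dot\mu+(\Xi-\mu)(\ln\Gamma)\dot{}-\mu\Xi
+\frac{\theta\mu+\tr\B^2}{\Gamma^2}\leq0.
\end{equation}

Let $e_A$ be two orthonormal vectors orthogonal to $n$ and $\e$. From
the two expressions for $\w$ we find
\begin{align*}
\B_{\w\w}&=\Gamma v^2\mu+k(\e,\e)/\Gamma,\qquad\B_{\w A}=k(\e,e_A),\\
\B_{A\w}&=k(\e,e_A)+|v|\,e_A\cdot\nabla^{(3)}_{\e}\e,\\
\B_{AB}&=\Gamma\big[k(e_A,e_B)+|v|\,e_A\cdot\nabla^{(3)}_{e_B}\e\big].
\end{align*}
The block $\B_{AB}$ has trace $\Gamma\Xi-\B_{\w\w}$, and its two
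off-diagonal entries differ by $\pm\Gamma|v|N(\e,\e)$. Also
$|\nabla^{(3)}_\e\e|\leq|\curl\e|$. Completing the square in the mixed
terms, we obtain
\begin{equation*}
\tr\B^2\geq\B_{\w\w}^2+\tfrac12(\Gamma\Xi-\B_{\w\w})^2
-\tfrac12\Gamma^2N(\e,\e)^2-\tfrac12|\curl\e|^2.
\end{equation*}

By (\ref{small}) and (\ref{q}),
\begin{align*}
\dot\Xi-v^2\dot\mu&=(1-\gamma v^2)\dot X+o(\theta^2),\\
\dot X&=-\tfrac13(1+q)X^2-X(\ln\Gamma)\dot{}+o(\theta^2).
\end{align*}
We insert these in (\ref{rayu}). The terms containing
$(\ln\Gamma)\dot{}=O(\theta)$ cancel up to $o(\theta^2)$. Also
$\B_{\w\w}/\Gamma=\gamma X+o(\theta)$, and
$-\gamma+\gamma^2+\frac12(1-\gamma)^2=\frac12(1-\gamma)(1-3\gamma)$.
The result is
\begin{equation}\label{key}
\begin{split}
\tfrac13(1-\gamma v^2)(1+q)X^2\geq{}&\tfrac12(1-\gamma)(1-3\gamma)X^2\\
&-\tfrac12N(\e,\e)^2-\frac{|\curl\e|^2}{2\Gamma^2}-o(\theta^2).
\end{split}
\end{equation}

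Two rotation terms remain. Equations (\ref{hel}) and (\ref{low}) give
\begin{equation}\label{twist}
|N(\e,\e)|/\theta\preceq\ell^{6\gamma-2+q_0}\to0.
\end{equation}
We claim that also $|N\e|=o(\Gamma\theta)$. Granting this, (\ref{key})
and (\ref{Xth}) give $\liminf(1+q)\geq\frac32(1-3\gamma)$ along the
sequence, which contradicts (\ref{hyp2}). The claim is proved in two
cases.

\subsubsection{Case (i): Types other than VII$_0$ and VIII}

Here (\ref{RA}) or (\ref{RB}), together with
$-R^{(3)}\leq\theta^2$, bounds all structure constants by $C\theta$.
The claim follows from $\Gamma\to\infty$.

\subsubsection{Case (ii): Types VII$_0$ and VIII}

Now $N/\theta$ may be unbounded. Choose the orientation and labels so
that $N_1\leq0<N_2\leq N_3$. By (\ref{RA}), both $|N_1|$ and $N_3-N_2$
are at most $C\theta$, and $|N_1|N_3\leq C\theta^2$. Consequently
\begin{equation}\label{Ne}
|N\e|^2\leq N_1^2+N_3\big[N(\e,\e)+|N_1|\big]
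\leq C\theta^2+N_3|N(\e,\e)|.
\end{equation}
In a fixed invariant frame, the $N_i$ are the eigenvalues of
$\hat Nh/\V$ for a constant matrix $\hat N$. A product of two
eigenvalues is bounded by the norm of the second exterior power, and
$\|\Lambda^2h\|=\V^2\|h^{-1}\|$. So $N_2N_3\leq C\|h^{-1}\|$. If
$k_{\min}$ is the least eigenvalue of $k$, it follows that
\begin{equation*}
N_3\leq C\theta+C\exp\Big(-\int k_{\min}dt\Big).
\end{equation*}
With $y=1-k_{\min}/\theta$, we have
\begin{equation*}
\big(\ln(\V/\theta)\big)'\geq1+S\geq1+(1-y)^2+\tfrac12y^2\geq\tfrac43y.
\end{equation*}
Hence $\V\exp(-\int k_{\min}dt)\leq C(\V/\theta)^{3/4}$.

In class A, $W$ is proportional to $\V$, so (\ref{fluid}) gives
$\Gamma\V=\ell^{3+o(1)}$. Then (\ref{low}) yields
$\V/\theta\preceq\ell^4$, and therefore $N_3\preceq\theta+\Gamma$.
Using (\ref{hel}) and (\ref{low}) once more,
\begin{equation*}
\frac{N_3|N(\e,\e)|}{\Gamma^2\theta^2}\preceq
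\ell^{6\gamma-2+q_0}+\ell^{6\gamma-1+2q_0}.
\end{equation*}
By (\ref{hyp}) and (\ref{hyp2}), the last exponent is less than
$\min\{6\gamma-1,-3\gamma\}\leq-1/3$. The claim now follows from
(\ref{Ne}).

\subsection{Models with Bounded Lorentz Factor}

In class A we have $\V=\ell^{3+o(1)}$, while $\theta\V^{1/3}$ is
non-increasing because $Q\geq1/3$. Thus
$\Gamma\theta\preceq\ell^{-1}$, which contradicts (\ref{low}).

In class B, consider $k/\theta$, the structure constants divided by
$\theta$, and the vectors $v$ and $e_1$, all in a Fermi propagated
frame. These variables stay in a compact set on which $|v|<1$. By
(\ref{small}), their equations in the time $s$ differ by terms tending
to zero from an autonomous system. That system describes the vacuum
Einstein equations with a test fluid and constant $\chi$. Time
translates of the solution converge along subsequences to its orbits,
so the limit set $\Lambda$ is compact and invariant. The vacuum
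constraints, the bounds on $X/\theta$ and the monotonicity
(\ref{mono}) pass to the limit. On $\Lambda$ we have $Q=S$ and
$\mu=\gamma X$.

Choose an ergodic invariant probability measure on $\Lambda$
$^{17)}$ and denote its mean by $\langle\cdot\rangle$. We use the
following fact.
\begin{itemize}
\item[($*$)] Let $f\geq0$ and $r$ be continuous on $\Lambda$, with $f$
not zero almost everywhere. If $f'\leq rf$ wherever $f>0$, then
$\langle r\rangle\geq0$. If $f'=rf$, then $\langle r\rangle=0$.
\end{itemize}
To see this, integrate $(\ln f)'$ from a recurrent point at which
$f>0$ and Birkhoff's theorem holds, up to its return times.

Applying ($*$) to $\theta/(\Gamma X)$ and to $\Gamma$, we find from
(\ref{mono}) and (\ref{Gam}) that
\begin{equation}\label{avg}
(1+q_0)\langle X/\theta\rangle\geq3\langle S\rangle,\qquad
\langle X/\theta\rangle=1+\langle bv_1/\theta\rangle.
\end{equation}
In particular $q_0>-1$ and $\langle X/\theta\rangle>1$, so $b>0$
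almost everywhere. Put $\kappa=k_{11}/\theta$. Since
$(b/\theta)'=(S-\kappa)b/\theta$, we get
$\langle\kappa\rangle=\langle S\rangle$.

Let $k_\perp$ be the restriction of $k$ to the abelian ideal, with
trace $\theta_\perp=\theta-k_{11}$. The null congruences tangent to
$n\pm e_1$ are geodesic and twist free. Their Raychaudhuri equations
in vacuum are
\begin{equation}\label{null}
(\theta_\perp\pm b)\dot{}=k_{11}(\theta_\perp\pm b)-|k_\perp\pm D|^2,
\end{equation}
and the average of the two is
\begin{equation}\label{perp}
\dot\theta_\perp=k_{11}\theta_\perp-|k_\perp|^2-|D|^2.
\end{equation}
The momentum constraint along the ideal reads $k(e_1,bY+MY)=0$. Thus
$k_{12}=k_{13}=0$ unless $-b$ is an eigenvalue of $M$, which happens
only in type VI$_{-1/9}$.

\subsubsection{Case (i): Type VI$_{-1/9}$}

The eigenvalues of $M$ are $2b$ and $-b$, so $|D|^2\geq5b^2$. The
constraint $(1-S)\theta^2=b^2+|D|^2$ then gives
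\begin{equation*}
|D|^2\geq\tfrac56(1-S)\theta^2,\qquad b\leq\theta/3.
\end{equation*}
Since $|k_\perp|^2\geq\theta_\perp^2/2$, Eq.(\ref{perp}) yields
\begin{equation*}
-\kappa'\leq(1-\kappa)(S+\kappa)-\tfrac12(1-\kappa)^2-\tfrac56(1-S).
\end{equation*}
The condition $S\leq1$ implies $\kappa\geq-1/3$. Hence
\begin{equation*}
(1-\kappa)S\leq\tfrac13(1-\kappa)+\tfrac43(S-\tfrac13),\qquad
\kappa(1-\kappa)-\tfrac12(1-\kappa)^2\leq\kappa-\tfrac13,
\end{equation*}
and therefore $-\kappa'\leq\frac23\kappa+\frac{13}6S-\frac{23}{18}$.
Taking the mean, we obtain $\langle S\rangle\geq23/51$. This gives
\begin{equation*}
3\langle S\rangle\geq\frac{23}{17}>\frac43\geq\langle X/\theta\rangle,
\end{equation*}
contrary to (\ref{avg}).

\subsubsection{Case (ii): The other types of class B}

The constraint now reads
$2k_{11}\theta_\perp+\theta_\perp^2=|k_\perp|^2+|D|^2+b^2$. Combining
it with (\ref{perp}) and (\ref{RB}), we get
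\begin{equation*}
\Big(\frac{\theta_\perp-b}{\theta}\Big)'
=-\Big(1-S+\frac b\theta\Big)\frac{\theta_\perp-b}{\theta}.
\end{equation*}
A related monotone function was used by Hewitt and Wainwright
$^{18)}$. By ($*$), $\theta_\perp=b$ on almost every orbit. Then
(\ref{null}) gives $k_\perp=D$, the constraint gives $|D|^2=k_{11}b$,
and $\dot\theta=-|k|^2$ gives $\dot k_{11}=-k_{11}^2$. These are the
vacuum plane waves. After a shift of $t$ we have $k_{11}=1/t$, and $D$
has eigenvalues $\lambda_\pm/t$ with constants
$\lambda_+\geq\lambda_-$ obeying
\begin{equation*}
\lambda_++\lambda_-=\lambda_+^2+\lambda_-^2=:\lambda.
\end{equation*}
Thus $0<\lambda\leq2$ and
$(\lambda_+-\lambda_-)^2=2\lambda-\lambda^2\leq1$. Moreover
$\theta t=1+\lambda=1/S$, and ergodicity makes $\lambda$ the same on
almost every orbit. With $\xi=\langle Xt\rangle$ and
$\eta=1+\langle v_1\rangle\in(0,2)$, the relations (\ref{avg}) become
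\begin{equation}\label{xi}
(1+q_0)\xi\geq3,\qquad\xi=1+\lambda\eta.
\end{equation}

Let $E=m\Gamma$, and let $p_\perp=Ev_\perp$ be the part of $p$ along
the ideal. Equation (\ref{fluid}) gives
\begin{align*}
\dot E&=-\mu E/\Gamma^2-E\,[k_{11}v_1^2+D(v_\perp,v_\perp)],\\
(Ev_1)\dot{}&=-k_{11}Ev_1+E\,D(v_\perp,v_\perp),\\
(|p_\perp|^2)\dot{}&=-2(1+v_1)D(p_\perp,p_\perp).
\end{align*}
Adding the first two equations and using $\mu=\gamma X\geq0$, we find
\begin{equation*}
t\,[\ln\Gamma(1+v_1)]\dot{}\leq\gamma Xt-v_1.
\end{equation*}
The third equation gives, wherever $v_\perp\neq0$,
\begin{equation*}
t\,[\ln\Gamma|v_\perp|]\dot{}\leq\gamma Xt-(1+v_1)\lambda_-.
\end{equation*}

If $v_\perp$ is not zero almost everywhere, ($*$) yields
$\gamma\xi\geq\eta-1$ and $\gamma\xi\geq\eta\lambda_-$. We add the
first inequality to twice the second and obtain
\begin{equation*}
(1-3\gamma)\xi\leq1+\lambda\eta-(\eta-1)-2\eta\lambda_-
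=2+\eta(\lambda_+-\lambda_--1)\leq2.
\end{equation*}
If $v_\perp=0$ almost everywhere but $v_1$ is not, then
$t(\Gamma v_1)\dot{}=(\gamma Xt-1)\Gamma v_1$ gives $\gamma\xi=1$.
Since $\xi\leq5$, we again have $(1-3\gamma)\xi\leq2$. In both
situations (\ref{xi}) implies $1+q_0\geq\frac32(1-3\gamma)$, contrary
to (\ref{hyp2}). Finally, if $v=0$ almost everywhere, then
$\xi=1+\lambda\leq3$, and (\ref{xi}) contradicts $q_0<0$. This
completes the proof of Theorem 1.

The proof also applies to GR, on setting $\alpha=\sigma=\chi=0$.

\section{Cosmic Acceleration and Bianchi Type III Model}

We now show that the bound cannot be improved. Consider the type III
models which are symmetric under $y\to-y$,
\begin{equation}\label{III}
\tilde g=-dt^2+A_1^2dx^2+A_2^2e^{2x}dy^2+A_3^2(dz+F\,dx)^2,
\end{equation}
where $A_i$ and $F$ depend on $t$. The tilt is $v=(v_1,0,v_3)$, with
$v_3>0$, in the obvious orthonormal frame.

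\begin{theorem}
Let $\omega$ satisfy (\ref{A}) and let $0<\gamma\leq1/3$. There is a
non-empty open set of expanding initial data in the class (\ref{III})
for which $H>0$ at all later times and
\begin{equation*}
q\to\frac{1-9\gamma}{2},\qquad\phi\to\phi_\infty\in(0,\infty).
\end{equation*}
\end{theorem}

The limiting state is the one found in GR in Refs.~12) and 13). We
give a direct proof which includes the BD field.

For (\ref{III}) we have $k_{ii}=\dot A_i/A_i$,
$k_{13}=A_3\dot F/(2A_1)$, $b=1/A_1$ and $R^{(3)}=-2b^2$. By
(\ref{fluid}), $p$ is a constant combination of the closed forms $dx$
and $dz$. Put $J=(1+\gamma)\tilde\rho\Gamma^2$. The momentum
constraints, the $33$ field equation and Euler's equation are
\begin{gather*}
b(k_{11}-k_{22})=-Jv_1,\qquad bk_{13}=-Jv_3,\\
\dot k_{33}+\theta k_{33}=2k_{13}^2+Jv_3^2+\tfrac12(1-\gamma)\tilde\rho,\\
\dot v_1=-[k_{11}-k(v,v)-\mu/\Gamma^2]v_1-2k_{13}v_3.
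\end{gather*}
We use the variables
\begin{equation*}
Z=(\Omega,\Sigma,v_1,\delta,\Psi),\qquad\Omega=J/\theta^2,\quad
\Sigma=k_{33}/\theta,\quad\delta=\Gamma^{-2}.
\end{equation*}
Then $v_3=\sqrt{1-\delta-v_1^2}$ and
$\varepsilon=\Omega\delta/(1+\gamma)$. With $\hat b=b/\theta$, the
constraints reduce to
\begin{gather*}
S=\tfrac12(1-\Sigma)^2+\Sigma^2
+\Omega^2(\tfrac12v_1^2+2v_3^2)/\hat b^2,\\
1=S+2\hat b^2+\Psi^2+2\Omega-2\gamma\varepsilon.
\end{gather*}
They determine $\hat b$ as a smooth function of $Z$ near $Z=0$, with
$\hat b=1/2$ there. Thus every small $Z$ with $\Omega,\delta>0$,
together with any $\theta,\phi>0$, defines initial data.

Write $O_j$ for $O(|Z|^j)$. These terms are uniform in $\phi$ by
(\ref{A}). From (\ref{ray}) and (\ref{X}) we find
\begin{gather*}
Q=\tfrac12-\Sigma+\Omega+O_2,\qquad k(v,v)/\theta=\Sigma+O_2,\\
k_{11}/\theta=\tfrac12+O_1,\qquad X/\theta=(1-\gamma)^{-1}+O_1.
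\end{gather*}
Together with (\ref{Gam}), (\ref{J}) and (\ref{Psi}), the evolution
equations become
\begin{align*}
\Omega'&=\Omega\Big[2\Omega-3\Sigma-\frac{v_1}2
-\frac{\gamma\delta}{1-\gamma}+O_2\Big],\\
\Sigma'&=-\tfrac12\Sigma+\Omega+O_2,\qquad
v_1'=-\tfrac12v_1+4\Omega+O_2,\\
\delta'&=-\Big[\frac{2\gamma}{1-\gamma}+O_1\Big]\delta,\qquad
\Psi'=-\tfrac12\Psi+O_2.
\end{align*}

Let $U=(\Sigma-2\Omega,\,v_1-8\Omega,\,\delta,\,\Psi)$ and
$\nu=\min\{\frac12,\frac{2\gamma}{1-\gamma}\}>0$. For small $Z$ with
$\Omega>0$,
\begin{align*}
\Omega'&=\Omega\,[-8\Omega+O(|U|)+O_2]\leq-6\Omega^2+C_1|U|^2,\\
(|U|^2)'&\leq-2\nu|U|^2+C|U|(|U|^2+\Omega^2).
\end{align*}
The leading law $\Omega'\approx-8\Omega^2$ agrees with the GR decay
rate of Ref.~13). Choose $K$ with $K\nu\geq C_1+1$. In a sufficiently
small neighborhood of $Z=0$,
\begin{equation*}
(\Omega+K|U|^2)'\leq-5\Omega^2-|U|^2.
\end{equation*}
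The conditions $\Omega>0$ and $\delta>0$ are preserved. Hence all
solutions starting with small $Z$ remain small, and $Z\to0$.

It follows that $X>0$ throughout. The ratio $X/\theta$ is a smooth
function of $Z$ and $\alpha\Psi$, so its $s$-derivative is $O_1$. Also
$(\ln\Gamma)'=\gamma/(1-\gamma)+O_1$. Equation (\ref{q}) now gives
\begin{equation*}
\frac{(1+q)X}{3\theta}=Q-\chi'-(\ln\Gamma)'-\Big(\ln\frac X\theta\Big)'
=\frac{1-3\gamma}{2(1-\gamma)}+O_1,
\end{equation*}
that is,
\begin{equation*}
q=\frac{1-9\gamma}{2}+O_1.
\end{equation*}
Finally, $\delta$ and hence $\varepsilon$ decay exponentially in $s$.
Since $1-Q\to1/2$, Eq.(\ref{Psi}) shows that $\Psi$ does so too. Thus
$\chi'=\alpha\Psi$ is integrable and $\phi$ converges to a positive
limit. This proves Theorem 2.

For $\gamma>1/9$ and small data, $q$ is negative at all times after
the initial one. For $\gamma<1/3$, the product $\Gamma\theta$ decays
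exponentially in $s$, so the acceleration lasts for an infinite proper
time of the fluid.

\section{Variation of the Gravitational Constant}

The measured gravitational constant is $^{4)}$
\begin{equation*}
G=\frac{2\omega+4}{(2\omega+3)\phi}.
\end{equation*}
Its logarithmic derivative,
\begin{equation*}
\frac{d\ln G}{d\chi}=-2-\frac{4\phi\,d\omega/d\phi}{(2\omega+3)(2\omega+4)},
\end{equation*}
is bounded by (\ref{A}). Whenever $X\geq c\theta$, it follows that
\begin{equation*}
\Big|\frac{1}{GH}\frac{dG}{d\tau}\Big|
=\frac{3|(\ln G)\dot{}\,|}{X}\leq C|\Psi|.
\end{equation*}
By (\ref{small}), this tends to zero in every persistently
accelerating model of types I--VIII. For the solutions of Theorem 2 it
falls off at least as a negative power of $\ell$. By taking the data
small, it can be kept below any prescribed bound during the whole
future evolution. This places no restriction on the size of $\omega$.

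\section{Summary and Discussion}

We have studied late time acceleration in generalized BD theory with a
positive coupling, no potential and a perfect fluid with
$0\leq\gamma\leq1/3$. For each coupling function obeying (\ref{A}), a
persistently accelerating expanding model of type I--VIII exists if and
only if $\gamma>1/9$. In that range, the smallest possible value of
$\limsup q$ is exactly $(1-9\gamma)/2$. Neither the threshold nor this
value depends on $\omega$.

The question of Sharif and Waheed $^{8)}$ therefore has a two-sided
answer. Other Bianchi models do give acceleration with
$\omega\geq40,000$ and an arbitrarily slow variation of $G$, without
negative pressure, viscosity or potential. For dust, or any fluid with
$\gamma\leq1/9$, no choice of type I--VIII, shear, tilt or rotation
gives persistent acceleration. Theorem 1 also shows that the value found
by Coley, Hervik and Lim $^{11)}$ at particular attractors of GR is
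optimal among all expanding solutions of these types with
$1/9<\gamma\leq1/3$.

The solutions of section \textbf{4} are not proposed as models of the
observed universe. Their acceleration is that of the fluid volume, and
the normal congruence decelerates. The fluid also has a
four-acceleration of asymptotic size $3\gamma H$, so it does not see an
isotropic sky. Since the present matter is nearly pressureless, it is
the negative part of our result that bears on observations.

Theorem 1 concerns late times. It excludes neither a temporary phase of
acceleration nor an approach of $q$ to zero from below. We have left
out type IX because $\tilde g$ has a source obeying the dominant energy
condition with non-negative pressures, and such a type IX metric cannot
expand for an infinite time $^{19)}$. The openness in Theorem 2 has
been proved within the class (\ref{III}) only. It would be interesting
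to know whether the threshold $1/9$ survives without spatial
homogeneity.

\bigskip\noindent
1) A. G. Riess et al.: Astron. J. \textbf{116}(1998)1009.\\
2) S. Perlmutter et al.: Astrophys. J. \textbf{517}(1999)565.\\
3) C. H. Brans and R. H. Dicke: Phys. Rev. \textbf{124}(1961)925.\\
4) K. Nordtvedt Jr.: Astrophys. J. \textbf{161}(1970)1059.\\
5) B. Bertotti, L. Iess and P. Tortora: Nature \textbf{425}(2003)374.\\
6) O. Bertolami and P. J. Martins: Phys. Rev. \textbf{D61}(2000)064007.\\
7) N. Banerjee and D. Pavon: Phys. Rev. \textbf{D63}(2001)043504.\\
8) M. Sharif and S. Waheed: \emph{Cosmic Acceleration and Brans-Dicke
Theory}, arXiv:1303.2109.\\
9) A. R. King and G. F. R. Ellis: Commun. Math. Phys.
\textbf{31}(1973)209.\\
10) C. G. Tsagas: \emph{Large-scale peculiar motions and cosmic
acceleration}, arXiv:0902.3232.\\
11) A. A. Coley, S. Hervik and W. C. Lim: \emph{Fluid observers and
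tilting cosmology}, arXiv:gr-qc/0605128; \emph{Tilt and phantom
cosmology}, arXiv:gr-qc/0512085.\\
12) S. Hervik and W. C. Lim: arXiv:gr-qc/0512070; S. Hervik, R. J. van
den Hoogen, W. C. Lim and A. A. Coley: arXiv:gr-qc/0703038.\\
13) A. A. Coley and S. Hervik: \emph{Bianchi models with vorticity: The
type III bifurcation}, arXiv:0802.3629.\\
14) T. Damour and G. Esposito-Far\`ese: Class. Quantum Grav.
\textbf{9}(1992)2093.\\
15) J. Wainwright and G. F. R. Ellis (eds.): \emph{Dynamical Systems in
Cosmology} (Cambridge University Press, 1997).\\
16) A. D. Rendall: Math. Proc. Camb. Phil. Soc. \textbf{118}(1995)511.\\
17) V. V. Nemytskii and V. V. Stepanov: \emph{Qualitative Theory of
Differential Equations} (Princeton University Press, 1960), Chap.~VI.\\
18) C. G. Hewitt and J. Wainwright: Class. Quantum Grav.
\textbf{10}(1993)99.\\
19) X. Lin and R. M. Wald: Phys. Rev. \textbf{D41}(1990)2444.

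\end{document}
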